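# Intersection indices of linear cycles on Mustafin models and distances in the Bruhat–Tits building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner showed that the intersection number of linear cycles meeting properly on a smooth model of $\mathbb P^{n-1}$ is a distance in the building of $PGL(n)$. We determine this number, and the cohomology of the derived intersection, on every regular Mustafin model. No properness is assumed on the special fibre. The number is a directed distance between two subsets of the building whenever the lattices defining the model are closed under sums and intersections, and this condition is sharp.

**MSC:** 14C17, 14G40, 20E42

**Keywords:** intersection theory, Mustafin varieties, Bruhat–Tits building

## 1 Introduction

This paper computes the local intersection numbers of linear cycles on all regular Mustafin models of $\mathbb P^{n-1}$ in terms of the Bruhat–Tits building.

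Let $R$ be a discrete valuation ring with prime element $\pi$, fraction field $K$ and residue field $k$. Let $V$ be a $K$-vector space of dimension $n\ge2$, and let $X$ be the building of $PGL(V)$. Consider non-zero proper subspaces $W_1,\dots,W_d$ with
$$\sum_i\operatorname{codim}W_i=n,\qquad \bigcap_iW_i=0. \tag{$*$}$$
Then $V$ is the direct sum of the spaces $U_j=\bigcap_{i\ne j}W_i$. Let $F\subset X$ be the set of classes of lattices which are direct sums of lattices in the $U_j$.

Extending a formula of Manin [Ma] for $\mathbb P^1$, Werner proved for $p$-adic $K$ that the closures $Z_i$ of the $\mathbb P(W_i)$ in the model $\mathbb P(M)$ of a lattice $M$ satisfy
$$\langle Z_1,\dots,Z_d\rangle=\operatorname{dist}(\{M\},F),$$
provided that they meet properly on $\mathbb P(M)$ [We1, Theorem 5.1]. Here dist counts edges. (She uses a subset of $F$, which is at the same distance from $\{M\}$ by Lemma 3.2.) She also points out that the formula fails without properness. For improper intersections on $\mathbb P(M)$ there are determinant formulas, due to Werner for hyperplanes [We1, Theorem 3.4] and to Bakker and Sertöz for two subspaces [BS, Section 3]. Homologically trivial linear cycles are treated in [We2].

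We drop the properness assumption, and we replace the vertex $\{M\}$ by a finite set $\Gamma$ of vertices. Such a set defines a Mustafin model $\mathbb P(\Gamma)$ of $\mathbb P(V)$, see [Mu], [Fa], [CHSW]. Every regular Mustafin model comes from a set $\Gamma$ whose lattices are closed under intersection (Lemma 4.2), so we assume this. Let $\delta$ be the directed distance in $X$ in which one step enlarges a lattice by length one. Theorem 7.1 shows that the closures $Z_i\subset\mathbb P(\Gamma)$ always satisfy
$$\langle Z_1,\dots,Z_d\rangle=\sum_{\sigma}(-1)^{\dim\sigma}\max_{x\in\sigma}\delta(x,F),$$
where $\sigma$ runs over the simplices of $\Gamma$. If the lattices of $\Gamma$ are also closed under sums, this becomes
$$\langle Z_1,\dots,Z_d\rangle=\delta(\Gamma,F).$$
If instead the $Z_i$ meet properly, then Werner's formula holds with her own distance function:
$$\langle Z_1,\dots,Z_d\rangle=\operatorname{dist}(\Gamma,F).$$
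All three formulas follow from a finer result. The cohomology of the derived intersection of the $Z_i$ is the homology of an explicit chain complex on $\Gamma$.

Theorem 7.2 shows that closure under sums is necessary for the second formula to hold for all $W_i$, as soon as $\#k>\#\Gamma$. We also treat the formal model of Drinfeld's symmetric space (Corollary 7.3) and intersections of positive dimension (Theorem 7.4).

For a single vertex, the second formula is only a short step from the determinant formulas quoted above. The substance of the paper is the case of general $\Gamma$, and several ideas used there have precedents. Closures of hyperplanes in Mustafin models were studied by Keel and Tevelev [KT]. Our description of $Z_i$ as a zero scheme follows that of wonderful varieties in [BEST]. The cohomology of the corresponding exterior powers over a field is studied in [Eu] and [BF]. Proposition 5.2 is modelled on Demazure's computation of the cohomology of toric line bundles [De]. Directed distances in $X$ appear in [LO] and [EL].

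## 2 Intersection theory

We write $\ell$ for the length of an $R$-module. A sheaf is called *acyclic* if all its cohomology groups vanish, including $H^0$.

Let $Y$ be a regular scheme, flat and projective of relative dimension $n-1$ over $R$. For a bounded complex $\mathcal G$ with coherent cohomology supported on the special fibre, put $\chi(\mathcal G)=\sum(-1)^i\ell(\mathbb H^i(Y,\mathcal G))$. Let $Z_1,\dots,Z_d$ be integral closed subschemes whose codimensions add up to $n$ and which have no common point on the generic fibre. Their *derived intersection* and their *intersection number* are
$$\mathcal T=\mathcal O_{Z_1}\otimes^L\cdots\otimes^L\mathcal O_{Z_d},\qquad\langle Z_1,\dots,Z_d\rangle=\chi(\mathcal T).$$
The $Z_i$ meet *properly* if $\bigcap Z_i$ is finite. In that case $\chi(\mathcal T)$ is the degree of Serre's intersection cycle.

We need two general facts.

**(D)** Let $\omega$ be the relative dualizing line bundle of $Y/R$. If $\mathcal A'\subset\mathcal A$ are line bundles which agree on the generic fibre, then Grothendieck duality [Ha] gives
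$$H^{n-1-j}(Y,\mathcal A/\mathcal A')\cong\operatorname{Hom}_R\big(H^j(Y,\omega\mathcal A'^{-1}/\omega\mathcal A^{-1}),K/R\big).$$

**(V)** A birational morphism $b$ of smooth projective $k$-varieties satisfies $Rb_*\mathcal O=\mathcal O$ [CR, Theorem 1.1]. Hence pullback along $b$ preserves the cohomology of line bundles.

## 3 Distances in the building

The vertices of $X$ are the homothety classes $\{M\}$ of lattices in $V$. A set $\sigma$ of $m$ vertices is a simplex if the lattices in these classes form a chain
$$\cdots\subsetneq M_j\subsetneq M_{j+1}\subsetneq\cdots,\qquad M_{j+m}=\pi^{-1}M_j.$$
A set $\Gamma$ of vertices is identified with the full subcomplex it spans, and $\tilde\Gamma$ denotes the set of lattices with class in $\Gamma$.

We fix an integer-valued *index function* $\nu$ on lattices, meaning that $\nu(L)-\nu(M)=\ell(L/M)$ for $M\subset L$. It satisfies $\nu(L\cap M)+\nu(L+M)=\nu(L)+\nu(M)$.

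**Definition 3.1.** For vertices $x,y$, with $M$ running through $x$ and $L$ through $y$, put
$$\operatorname{dist}(x,y)=\min\{e:\pi^eL\subset M\subset L\},\qquad\delta(x,y)=\min\{\ell(L/M):M\subset L\}.$$
For sets of vertices we take minima.

The first function is the edge distance [We1, Lemma 4.2]. The second is the least number of steps from $x$ to $y$, where a step leads from $\{M\}$ to $\{L\}$ with $M\subset L$ and $\ell(L/M)=1$. Clearly $\operatorname{dist}\le\delta$.

Let $W_1,\dots,W_d$ satisfy $(*)$, and let $\mathrm{pr}_j$ be the projection onto $U_j$. Its kernel is $W_j$. Put
$$\Lambda(M)=\bigoplus_j\mathrm{pr}_j(M)\cong\bigoplus_jM/(M\cap W_j),\qquad I(M)=\ell(\Lambda(M)/M).$$
The number $I(M)$ depends only on $x=\{M\}$, and we also write $I(x)$.

**Lemma 3.2.**

(i) *We have $\delta(x,F)=I(x)$.*

(ii) *The distance $\operatorname{dist}(x,F)$ is the least $e$ with $\pi^e\Lambda(M)\subset M$. It is attained at the class of $\bigoplus(M\cap U_j)$.*

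(iii) *We have $I(M\cap L)+I(M+L)\le I(M)+I(L)$.*

**Proof.** The lattice $\Lambda(M)$ is the smallest member of $\tilde F$ containing $M$. This gives (i). It also shows that $\pi^eL\subset M\subset L$ with $L\in\tilde F$ implies $\pi^e\Lambda(M)\subset M$. Conversely, the last inclusion implies $\pi^eM\subset\bigoplus(M\cap U_j)\subset M$. This gives (ii). Part (iii) follows from $\Lambda(M+L)=\Lambda(M)+\Lambda(L)$ and $\Lambda(M\cap L)\subset\Lambda(M)\cap\Lambda(L)$. $\square$

A finite non-empty set $\Gamma$ is called *$\cap$-convex* if $\tilde\Gamma$ is closed under intersections, and *biconvex* if $\tilde\Gamma$ is closed under both intersections and sums. Simplices are biconvex, and so are balls for dist if $k$ is finite. We write $\Gamma_s=\{x\in\Gamma:I(x)\le s\}$.

**Lemma 3.3.** *A $\cap$-convex set $\Gamma$ is contractible. If $\Gamma$ is biconvex, then every non-empty $\Gamma_s$ is contractible.*

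**Proof.** Let $\Delta$ be a finite set of vertices. Suppose that some $L\in\tilde\Delta$ satisfies $M\cap L\in\tilde\Delta$ for all $M\in\tilde\Delta$. We show by induction on $\#\Delta$ that $\Delta$ is contractible.

For $y\in\Delta$ let $M_y$ be the largest lattice in $y$ contained in $L$. If $\#\Delta>1$, choose $x$ with $M_x$ minimal under inclusion. Then $M'=L\cap\pi^{-1}M_x$ belongs to $\tilde\Delta$ and lies strictly between $M_x$ and $\pi^{-1}M_x$. For a neighbour $y$ of $x$, the lattice $M_y$ is comparable with $M_x$ and with $\pi^{-1}M_x$. This forces $M_x\subset M_y\subset M'$. So the link of $x$ is a cone with apex $\{M'\}$, and deleting $x$ does not change the homotopy type.

The hypothesis passes to $\Delta\setminus\{x\}$. Indeed, for $y\ne x$ and $a\ge0$ the lattice $\pi^{-a}M_y\cap L$ lies between $M_y$ and $L$, so its class is not $x$. For $a<0$ its class is $y$.

The first assertion follows. For the second, let $L\in\tilde\Gamma$ minimize $I$. For $M\in\tilde\Gamma$ we have $M+L\in\tilde\Gamma$, so Lemma 3.2(iii) gives $I(M\cap L)\le I(M)$. Hence we may take $\Delta=\Gamma_s$. $\square$

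For $h:\Gamma\to\mathbb Z$ and a simplex $\sigma$ of $\Gamma$, put $h(\sigma)=\max_{x\in\sigma}h(x)$. Define a subcomplex $C(h)$ of the simplicial chain complex $C_\bullet(\Gamma,K)$, and an integer $\varepsilon(h)$, by
$$C_j(h)=\bigoplus_{\dim\sigma=j}\pi^{h(\sigma)}R\cdot\sigma,\qquad\varepsilon(h)=\sum_\sigma(-1)^{\dim\sigma}h(\sigma).$$
For $h\le h'$, the complex $C(h)/C(h')$ has Euler characteristic $\varepsilon(h')-\varepsilon(h)$.

**Lemma 3.4.** *Let $\Gamma$ be $\cap$-convex. Put $C=C(0)/C(I)$ and $\mu=\delta(\Gamma,F)$.*

(i) *We have $H_0(C)\cong R/\pi^\mu$.*

(ii) *If $\Gamma$ is biconvex, then $H_j(C)=0$ for $j>0$.*

(iii) *If $\Gamma_\mu$ is disconnected, then $H_1(C)\ne0$.*

**Proof.** Since $\Gamma$ is contractible, there is an exact sequence
$$0\to H_1(C)\to H_0(C(I))\to R\to H_0(C)\to0.$$
The middle map has image $\pi^\mu R$, which proves (i).

The complex $C(I)\otimes k$ splits according to the value of $I(\sigma)$. So $H_0(\Gamma_\mu,k)$ is a direct summand of $H_0(C(I))\otimes k$. In case (iii), $H_0(C(I))$ is therefore not cyclic and cannot embed into $R$.

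Finally, $\pi^sC/\pi^{s+1}C$ is the relative chain complex of $(\Gamma,\Gamma_s)$ over $k$. In case (ii) it is exact for $s\ge\mu$. Hence $C$ has the homology of $C/\pi^\mu C=C_\bullet(\Gamma,R/\pi^\mu)$. $\square$

## 4 Mustafin models

We write $\mathbb P(M)=\operatorname{Proj}\operatorname{Sym}M^*$. For a finite non-empty set $\Gamma$, the model $\mathbb P(\Gamma)$ is the closure of the diagonally embedded $\mathbb P(V)$ in $\prod_{\{M\}\in\Gamma}\mathbb P(M)$.

For $M\in\tilde\Gamma$, let $\mathcal L_M\subset M\otimes\mathcal O$ be the pullback of the tautological subbundle. It consists of the rational sections of $\mathcal O_{\mathbb P(V)}(-1)$ which lie in $M\otimes\mathcal O$. In particular, $M\subset M'$ implies $\mathcal L_M\subset\mathcal L_{M'}$.

Let $\sigma$ be a simplex with chain $(M_j)$ and $m$ vertices. A basis of $V$ diagonalizing the chain yields a *splitting*, that is, free submodules $E_j\subset V$ with
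$$E_{j+m}=\pi^{-1}E_j,\qquad M_j=E_j\oplus\dots\oplus E_{j+m-1}.$$
Put $n_j=\operatorname{rk}E_j=\ell(M_{j+1}/M_j)$ and $P_\sigma=\prod_{j=0}^{m-1}\mathbb P(E_j\otimes k)$. Given bases of $E_0,\dots,E_{m-1}$, a *standard chart* is a scheme
$$\operatorname{Spec}R[t_0,\dots,t_{m-1}]/(t_0\cdots t_{m-1}-\pi)\times\prod_{j=0}^{m-1}\mathbb A^{n_j-1}.$$
Here the $j$-th affine space parametrizes the vectors $u_j$ in $E_j$ with one specified coordinate equal to $1$. We set $t_{j+m}=t_j$, $u_{j+m}=\pi^{-1}u_j$ and
$$v_j=u_j+t_{j+1}u_{j+1}+\dots+t_{j+1}\cdots t_{j+m-1}u_{j+m-1}. \tag{1}$$
Then $v_{j-1}=t_jv_j$.

Part (a) of the next result is due to Mustafin and Faltings, see [CHSW, Section 2]. We give a proof because we need the coordinates.

**Proposition 4.1.** *Let $\Gamma$ be $\cap$-convex and $Y=\mathbb P(\Gamma)$.*

(a) *$Y$ is regular. Its special fibre is a reduced simple normal crossings divisor $\sum_{x\in\Gamma}D_x$. The map $Y\to\mathbb P(M)$ is an isomorphism at the generic point of $D_{\{M\}}$.*

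(b) *The intersection $D_\sigma=\bigcap_{x\in\sigma}D_x$ is non-empty exactly when $\sigma$ is a simplex. It is then smooth and irreducible, and has a birational morphism to $P_\sigma$. The bundle $\mathcal L_{M_j}|_{D_\sigma}$ is the pullback of $\mathcal O(-1)$ from the $j$-th factor.*

(c) *Let $D_\sigma^\circ$ be the part of $D_\sigma$ lying on no further component. For any splitting and bases, each point of $D^\circ_\sigma$ has a neighbourhood in $Y$ which is open in a standard chart. There $v_j$ generates $\mathcal L_{M_j}$, and $t_j$ is an equation of $D_{\{M_j\}}$.*

**Proof.** We begin with $\mathbb P(\sigma)$. Choose local generators $v_j$ of $\mathcal L_{M_j}$ with $v_{j+m}=\pi^{-1}v_j$. Write $v_{j-1}=t_jv_j$, and let $u_j$ be the $E_j$-component of $v_j$. Then $t_0\cdots t_{m-1}=\pi$, and (1) holds. At a point where all $t_j$ vanish, each $u_j$ has an invertible coordinate, which we normalize to $1$. Conversely, (1) defines a morphism from each standard chart to $\mathbb P(\sigma)$.

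So the standard charts are open subschemes of $\mathbb P(\sigma)$. They cover the closed subscheme $t_0=\dots=t_{m-1}=0$, which is $P_\sigma$. By (1), the part of a chart where all $t_i$ with $i\not\equiv j \pmod m$ are invertible is an open subscheme of $\mathbb P(M_j)$.

Now let $\sigma\subset\Gamma$. For $M\in\tilde\Gamma$ let $j(M)$ be the largest $j$ with $M_j\subset M$. Then $E_{j(M)}\not\subset\pi M$. Hence the points of $P_\sigma$ at which $u_{j(M)}$ is non-zero modulo $\pi M$ for all $M$ form a dense open subset $P_\sigma^\circ$. Near $P^\circ_\sigma$, the vector $v_{j(M)}$ generates a subbundle of $M\otimes\mathcal O$. Therefore $Y\to\mathbb P(\sigma)$ is an isomorphism over a neighbourhood of $P_\sigma^\circ$.

We claim that every point $z$ of the special fibre of $Y$ lies over some $P^\circ_\sigma$. Let $\mathcal O'$ be a valuation ring of the function field dominating $\mathcal O_{Y,z}$. The modules $\lambda(M)=\mathcal L_{M,z}\mathcal O'$ are totally ordered by inclusion. Since $\lambda(M)$ is the intersection of the generic tautological line with $M\otimes\mathcal O'$, and $\mathcal O'$ is flat over $R$, we have
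$$\lambda(M\cap M')=\lambda(M)\cap\lambda(M').$$
Each fibre of $\lambda$ is finite and closed under intersection, so it has a least element. By the same identity, these least elements form the chain $(M_j)$ of a simplex $\sigma$, and $\lambda(M)=\lambda(M_{j(M)})$. Thus all $t_j$ vanish at $z$, and $v_{j(M)}$ generates $\mathcal L_M$ at $z$. This proves the claim.

All assertions can now be read off from the charts. Different vertices give different components, since the valuation of the function field along the special fibre of $\mathbb P(M)$ determines $\{M\}$. The preimage of $P_\sigma^\circ$ is $D_\sigma^\circ$, and it is dense in $D_\sigma$. $\square$

**Lemma 4.2.** *Let $\Gamma$ be any finite set such that $\mathbb P(\Gamma)$ is regular, and let $\Gamma'$ be its $\cap$-convex hull. Then $\mathbb P(\Gamma')\to\mathbb P(\Gamma)$ is an isomorphism.*

**Proof.** The hull is finite [Fa]. Since the target is regular, the locus where the map is not a local isomorphism has pure codimension one [EGA, 21.12.12]. If it is non-empty, it contains some $D_y$.

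Let $\eta$ be the image of the generic point of $D_y$. As $\pi$ has order one along $D_y$, we have $\pi\notin\mathfrak m_\eta^2$. So $\pi$ is prime in $\mathcal O_\eta$. The stalks $\mathcal L_{M,\eta}$ for $M\in\tilde\Gamma$ agree after inverting $\pi$. Hence they differ by powers of $\pi$, and are totally ordered.

If $M'$ is an intersection of finitely many such $M$, the smallest of their stalks lies in $M'\otimes\mathcal O_\eta$ and is a direct summand of it. So the inverse rational map is defined at $\eta$, a contradiction. $\square$

From now on $\Gamma$ is $\cap$-convex and $Y=\mathbb P(\Gamma)$.

## 5 Line bundles

A function $f:\tilde\Gamma\to\mathbb Z$ has *weight* $p$ if $f(\pi^{-1}M)=f(M)+p$. Functions of weight $0$ are functions on $\Gamma$; examples are the indicator functions $1_x$ and $1_\sigma$. For $f$ of weight $p$, let $\mathcal L(f)$ be the line bundle on $Y$ which extends $\mathcal O_{\mathbb P(V)}(-p)$ and equals $\pi^{f(M)}\mathcal L_M^{\otimes p}$ at the generic point of $D_{\{M\}}$.

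Comparison at these generic points gives
$$\mathcal L(f+g)=\mathcal L(f)\mathcal L(g),\qquad\mathcal L(1_x)=\mathcal O(-D_x),\qquad\mathcal L_N=\mathcal L(f_N),\qquad\omega\cong\mathcal L(\nu).$$
Here $f_N(M)=\min\{a:\pi^aM\subset N\}$ for $N\in\tilde\Gamma$. The last formula uses $\omega_{\mathbb P(M)/R}=\det M^*\otimes\mathcal O(-n)$.

We call $f$ *increasing* if $M\subset M'$ implies $f(M)\le f(M')$. It is *strict at $x$* if moreover $f(M)<f(M')$ whenever $M\in x$ and $M\subsetneq M'$. In that case $f+1_x$ is again increasing.

**Lemma 5.1.** *Let $f\le g$ be increasing of weight $p>0$. There are increasing functions $f=f_0,f_1,\dots,f_q=g$ and vertices $y_i$ such that $f_i$ is strict at $y_i$ and $f_{i+1}=f_i+1_{y_i}$.*

**Proof.** If $f\ne g$, choose $a$ such that $\{M:f(M)=a<g(M)\}$ is non-empty. This set is finite because $p>0$. If $M$ is a maximal element of it, then $f$ is strict at $\{M\}$ and $f+1_{\{M\}}\le g$. Now iterate. $\square$

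The following computation is the main step.

**Proposition 5.2.**

(a) *If $f$ is increasing of weight $p$ with $0<p<n$, then $\mathcal L(f)$ is acyclic.*

(b) *Let $h\le h'$ be functions on $\Gamma$ such that $\nu+h$ and $\nu+h'$ are increasing. Then, for all $j\in\mathbb Z$,*
$$H^{n-1-j}\big(Y,\mathcal L(\nu+h)/\mathcal L(\nu+h')\big)\cong H_j\big(C(h)/C(h')\big).$$

**Proof.** Call a pair $(\sigma,f)$ *admissible* if $\sigma$ is a simplex, $f$ is increasing of weight $0<p\le n$, and $f$ is strict at all vertices of $\sigma$. The numbers $p_j=f(M_{j+1})-f(M_j)$, for $0\le j<m$, are then positive with sum $p$.

Put $f^\sigma(M)=f(M_i)$, where $i$ is minimal with $M\subset M_i$. The function $f^\sigma$ is increasing, and $f\le f^\sigma$ with equality on $\sigma$. Since $f_{M_j}(M)=\lceil(i-j)/m\rceil$, the difference $f^\sigma-\sum_jp_jf_{M_j}$ is constant. By Proposition 4.1(b) and (V),
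$$H^*(D_\sigma,\mathcal L(f^\sigma))\cong H^*\Big(\prod_j\mathbb P_k^{n_j-1},\mathcal O(-p_0,\dots,-p_{m-1})\Big). \tag{2}$$

Join $f$ to $f^\sigma$ as in Lemma 5.1. No $y_i$ lies in $\sigma$, and every $f_i$ is strict on $\sigma$. So $(\sigma\cup\{y_i\},f_i)$ is admissible whenever $\sigma\cup\{y_i\}$ is a simplex. We use this chain in two descending inductions on $\#\sigma$.

*Claim 1. If $(\sigma,f)$ is admissible and $(p_j)_j\ne(n_j)_j$, then $\mathcal L(f)|_{D_\sigma}$ is acyclic.*

Since $\sum p_j\le\sum n_j$, some $j$ satisfies $0<p_j<n_j$. Hence the groups (2) vanish. Consider the exact sequences
$$0\to\mathcal L(f_{i+1})|_{D_\sigma}\to\mathcal L(f_i)|_{D_\sigma}\to\mathcal L(f_i)|_{D_{\sigma\cup\{y_i\}}}\to0.$$
The condition $(p_j)\ne(n_j)$ persists when the lattice chain is refined. So the last term is zero or acyclic by induction, and Claim 1 follows.

If $p<n$, Claim 1 applies to every admissible pair. Joining $f$ to $f+1$, we see that $\mathcal L(f)/\pi\mathcal L(f)$ is acyclic. Nakayama's lemma now gives (a).

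For (b), put $\mathcal F(h)=\mathcal O(\sum h(x)D_x)$. Let $\mathcal K(h)\subset\mathcal F(h)$ be the Zariski subsheaf of those sections which are constants in $K$. Its stalk is $K$ on the generic fibre, and is $\pi^{-\min_\tau h}R$ at the points of $D^\circ_\tau$. For $\mathcal G\in\{\mathcal F,\mathcal K\}$ and non-empty $\sigma\subset\Gamma$, put
$$\mathcal G_\sigma(h)=\mathcal G(h+1_\sigma)\Big/\sum_{x\in\sigma}\mathcal G(h+1_\sigma-1_x).$$
For $y\notin\sigma$ there are exact sequences, compatible with $\mathcal K\to\mathcal F$,
$$0\to\mathcal G_\sigma(h)\to\mathcal G_\sigma(h+1_y)\to\mathcal G_{\sigma\cup\{y\}}(h)\to0. \tag{3}$$
Only injectivity needs an argument. For $\mathcal F$ it follows from normal crossings. For $\mathcal K$ it holds because $\mathcal K(g)\cap\mathcal K(g')=\mathcal K(\min(g,g'))$ and the stalks at each point are totally ordered.

By adjunction, $\mathcal F_\sigma(h)$ is the Serre dual of $\mathcal L(\nu+h)|_{D_\sigma}$. The stalk of $\mathcal K_\sigma(h)$ on $D_\tau^\circ$ is $k$ if $\sigma\subset\tau$ and every vertex of $\sigma$ minimizes $h+1_\sigma$ on $\tau$. All other stalks are zero.

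*Claim 2. If $(\sigma,\nu+h)$ is admissible, then $\mathcal K_\sigma(h)\to\mathcal F_\sigma(h)$ induces an isomorphism on cohomology.*

If $h$ is not constant on $\sigma$, then $\mathcal K_\sigma(h)=0$, while $\mathcal F_\sigma(h)$ is acyclic by Claim 1.

Suppose that $h=a$ on $\sigma$, so that $p_j=n_j$ for all $j$. By (3), induction and the five lemma, we may replace $f=\nu+h$ by $f^\sigma$. Then $h(M)=a+\ell(M_i/M)$, with $i$ as above. Thus $h\ge a+1$ outside $\sigma$, and $\mathcal K_\sigma(h)$ is the constant sheaf $k$ on $D_\sigma$, generated by $\pi^{-a-1}$. Since $D_\sigma$ is irreducible, this sheaf is flasque, and its cohomology is $k$ in degree $0$. By (2) and Serre duality, $\mathcal F_\sigma(h)$ has the same cohomology. The section $\pi^{-a-1}$ of $\mathcal F_\sigma(h)$ is non-zero on $D_\sigma^\circ$. This proves Claim 2.

Now join $\nu+h$ to $\nu+h'$ by Lemma 5.1, and apply Claim 2 to the vertices $y_i$. It follows that $\mathcal K(h')/\mathcal K(h)$ and $\mathcal F(h')/\mathcal F(h)$ have the same cohomology.

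Put $G_\sigma=\pi^{-h'(\sigma)}R/\pi^{-h(\sigma)}R$, regarded as a constant sheaf on $D_\sigma$. We claim that the simplicial coboundary gives a flasque resolution
$$0\to\mathcal K(h')/\mathcal K(h)\to\bigoplus_{\dim\sigma=0}G_\sigma\to\bigoplus_{\dim\sigma=1}G_\sigma\to\cdots.$$
For $g=h,h'$ and a simplex $\tau$, consider the augmented cochain complex
$$0\to\pi^{-\min_\tau g}R\to\bigoplus_{x\in\tau}\pi^{-g(x)}R\to\bigoplus_{\sigma\subset\tau,\ \dim\sigma=1}\pi^{-g(\sigma)}R\to\cdots.$$
It is contracted by coning with a vertex that minimizes $g$ on $\tau$. The stalk of our sequence on $D_\tau^\circ$ is the quotient of these two complexes, so it is exact.

The complex of global sections $\bigoplus G_\sigma$ has $K/R$-dual $C(h)/C(h')$. Hence (D) gives (b). $\square$

## 6 Linear cycles

Let $W\subsetneq V$ have codimension $c$. Let $Z_W$ be the closure of $\mathbb P(W)$ in $Y$; it is empty if $W=0$. Define $\mathcal N_W$ as the sheaf of rational sections of $W^\perp\otimes\mathcal O(-1)$ which are regular on the generic fibre and lie in
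$$(M^*\cap W^\perp)\otimes\mathcal L_M$$
at the generic point of each $D_{\{M\}}$. This condition depends only on the class $\{M\}$.

**Lemma 6.1.** *The sheaf $\mathcal N_W$ is locally free of rank $c$. The Koszul complex $\bigwedge^\bullet\mathcal N_W$ of the evaluation map $\mathcal N_W\to\mathcal O_Y$ resolves $\mathcal O_{Z_W}$. Moreover, $\mathcal N_W$ has a filtration by subbundles whose successive quotients have the form $\mathcal L(f)$, with $f$ increasing of weight $1$.*

**Proof.** Fix a complete flag $V=W^0\supset\dots\supset W^n=0$ with $W^c=W$. Let $z\in D_\sigma^\circ$.

There is a basis of $V$ which is adapted to the flag and diagonalizes the chain of $\sigma$. Indeed, take a linear form $\xi$ with kernel $W^1$, an index $j$ with $\xi(M_{j-1})\ne\xi(M_j)$, and $w\in M_j$ such that $\xi(w)$ generates $\xi(M_j)$. Then $M_i=Rw\oplus(M_i\cap W^1)$ for $j\le i<j+m$, and we continue inside $W^1$. After rescaling, this basis is a union of bases of $E_0,\dots,E_{m-1}$ for a splitting. We use a corresponding standard chart near $z$.

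To the dual vector $\xi$ of a basis vector of $E_j$, attach the section $\xi\otimes v_j$. We claim that those with $\xi\in W^\perp$ form a basis of $\mathcal N_W$ near $z$. By normality it suffices to check this at the generic points of the components through $z$. There the defining module is diagonal in the dual basis, so we may treat each $\xi$ separately. Write the component as $D_{\{M_i\}}$ with $j-m<i\le j$. Then $E_j$ is a direct summand of $M_i$, so $\xi$ is primitive in $M_i^*$. Also $v_i=t_{i+1}\cdots t_jv_j$ differs from $v_j$ by a unit at this generic point. This proves the claim.

Evaluation sends $\xi\otimes v_j$ to the coordinate $\xi(u_j)$. So the basis of $\mathcal N_W$ is mapped either to $c$ distinct affine coordinates of the chart, or to a family containing $1$. Hence the Koszul complex resolves the structure sheaf of the zero scheme. That scheme is flat over $R$ with generic fibre $\mathbb P(W)$, so it equals $Z_W$.

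The same local bases show that the $\mathcal N_{W^a}$ for $a\le c$ are subbundles. The $a$-th quotient is $\mathcal L(f)$, where $f(M)$ is the index of the rank one lattice $(M\cap W^{a-1})/(M\cap W^a)$. This function is increasing of weight $1$. $\square$

## 7 Intersection indices as distances

Let $W_1,\dots,W_d$ satisfy $(*)$. Put $Z_i=Z_{W_i}$, and let $\mathcal T$ be their derived intersection on $Y$. By Lemma 4.2, the following theorem covers every regular Mustafin model.

**Theorem 7.1.** *Let $\Gamma$ be $\cap$-convex, and put $\mu=\delta(\Gamma,F)$.*

(a) *For all $j\in\mathbb Z$, the module $\mathbb H^{-j}(Y,\mathcal T)$ is isomorphic to the $j$-th homology of the simplicial chain complex*
$$\cdots\to\bigoplus_{\dim\sigma=1}R/\pi^{I(\sigma)}\to\bigoplus_{x\in\Gamma}R/\pi^{I(x)},\qquad I(\sigma)=\max_{x\in\sigma}\delta(x,F).$$
*In particular, $\mathbb H^0(Y,\mathcal T)\cong R/\pi^\mu$ and*
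$$\langle Z_1,\dots,Z_d\rangle=\sum_\sigma(-1)^{\dim\sigma}\max_{x\in\sigma}\delta(x,F).$$

(b) *If $\Gamma$ is biconvex, then $\mathbb H^j(Y,\mathcal T)=0$ for $j\ne0$, and*
$$\langle Z_1,\dots,Z_d\rangle=\delta(\Gamma,F).$$

(c) *If the $Z_i$ meet properly, then the scheme $\bigcap Z_i$ is isomorphic to $\operatorname{Spec}R/\pi^\mu$, and*
$$\langle Z_1,\dots,Z_d\rangle=\delta(\Gamma,F)=\operatorname{dist}(\Gamma,F).$$

**Proof.** By Lemma 6.1, $\mathcal T$ is represented by the Koszul complex of $\mathcal N=\bigoplus\mathcal N_{W_i}$. Since $V^*=\bigoplus W_i^\perp$, the bundle $\mathcal N$ is a subsheaf of the bundle $\mathcal N_0$ belonging to $W=0$. They agree on the generic fibre. At the generic point of $D_{\{M\}}$ the inclusion is
$$\Lambda(M)^*\otimes\mathcal L_M\subset M^*\otimes\mathcal L_M.$$
Its determinant is therefore $\mathcal L(\nu+I)\subset\mathcal L(\nu)$. The function $\nu+I=\nu\circ\Lambda$ is increasing.

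The Koszul complex of $\mathcal N_0$ is exact. Hence
$$\mathcal T\simeq\Big(\bigwedge\nolimits^\bullet\mathcal N_0\Big/\bigwedge\nolimits^\bullet\mathcal N\Big)[-1],$$
where the $p$-th exterior powers sit in degree $-p$. The term with $p=0$ is zero. For $0<p<n$, both exterior powers are filtered by bundles $\mathcal L(f)$ with $f$ increasing of weight $p$. So they are acyclic by Proposition 5.2(a). Only $p=n$ contributes, and Proposition 5.2(b) gives
$$\mathbb H^{-j}(Y,\mathcal T)\cong H^{n-1-j}\big(Y,\mathcal L(\nu)/\mathcal L(\nu+I)\big)\cong H_j\big(C(0)/C(I)\big).$$
Together with Lemmas 3.2 and 3.4, this proves (a) and (b).

In case (c), the $n$ local equations of the finite scheme $T=\bigcap Z_i$ form a regular sequence, so $\mathcal T\simeq\mathcal O_T$. By (a), the $R$-algebra $H^0(\mathcal O_T)$ is isomorphic to $R/\pi^\mu$ as a module, hence as an algebra. Thus the intersection number is $\mu$.

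Let $\{M\}\in\Gamma$ and $e=\operatorname{dist}(\{M\},F)$. The linear forms in $\Lambda(M)^*$, viewed as sections of $\mathcal L_M^{-1}$, vanish on $T$. By Lemma 3.2(ii) they include $\pi^eM^*$. Since $M^*$ generates $\mathcal L_M^{-1}$, we get $\pi^e\mathcal O_T=0$. Therefore $\mu\le\operatorname{dist}(\Gamma,F)\le\delta(\Gamma,F)=\mu$. $\square$

Werner's theorem is part (c) for a single vertex. For a single vertex and an improper intersection, the two distances are the length and the exponent of the module $\Lambda(M)/M$, and the intersection number is the length.

Part (b) can fail badly if $\Gamma$ is only $\cap$-convex. Let $M=R^3$, and take the hyperplanes $x_3=0$, $x_3=\pi x_1$ and $x_3=\pi x_2$. Let $\Gamma$ consist of $\{M\}$ and $r\ge1$ vertices $\{\pi M+Rw_i\}$, where the $w_i$ reduce to distinct points of the line $x_3=0$. Then $I=2$ at $\{M\}$ and $I=1$ at the other vertices. The intersection number is $2-r$, whereas $\delta(\Gamma,F)=1$. The next theorem shows that no weaker condition than biconvexity will do.

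**Theorem 7.2.** *Let $\Gamma$ be $\cap$-convex with $\#k>\#\Gamma$. The formula $\langle Z_1,\dots,Z_d\rangle=\delta(\Gamma,F)$ holds for all configurations $(*)$ if and only if $\Gamma$ is biconvex. If $\Gamma$ is not biconvex, there are a line and two hyperplanes with*
$$\langle Z_1,Z_2,Z_3\rangle\le0<1=\delta(\Gamma,F).$$

The condition on $k$ can always be achieved by an unramified extension of $R$. Such an extension does not affect either convexity property.

**Proof.** Only the last assertion remains to be shown. Choose $A,B\in\tilde\Gamma$ with $N=A+B\notin\tilde\Gamma$ such that $\ell(N/Q)$ is minimal, where $Q=A\cap B$.

We have $\pi A\subset Q$. Otherwise $A'=A\cap\pi^{-1}Q$ lies strictly between $Q$ and $A$, and $B'=A'+B$ belongs to $\tilde\Gamma$ by minimality. But then $A+B'=N$ and $A\cap B'=A'$, which contradicts minimality. Likewise $\pi B\subset Q$. So $N/Q=A/Q\oplus B/Q$ is a $k$-vector space with two non-zero summands. Since $Q\ne\pi N$, we have $n\ge3$.

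As $\#k>\#\Gamma$, a lattice is not a union of $\#\Gamma+1$ proper submodules. We can therefore choose $a\in A$ such that every member of $\tilde\Gamma$ containing $a$ contains $A$. It suffices to avoid, in each class, the largest lattice not containing $A$. Choose $b\in B$ in the same way. Then $a$ and $b$ are independent in $N/Q$, so $N_1=Ra+Rb$ is a direct summand of $N$.

For $x\in\Gamma$ let $M_x$ be the largest lattice in $x$ contained in $N$. By the same avoidance argument, choose successively $\xi,\xi'\in N^*$ which restrict to a basis of $N_1^*$ and satisfy $\xi(M_x)=\xi'(M_x)=R$ for all $x$. The spaces
$$W_1=KN_1,\qquad W_2=\ker\xi,\qquad W_3=\ker\xi'$$
satisfy $(*)$. The cokernel of $M_x\to M_x/(M_x\cap W_1)\oplus R^2$ is the cokernel of $M_x\cap W_1\to R^2\cong N_1$. Thus
$$I(x)=\ell\big(N_1/(M_x\cap N_1)\big).$$

No $M_x$ contains both $a$ and $b$, so $I\ge1$ on $\Gamma$. The lattices $A$ and $B$ occur among the $M_x$. They meet $N_1$ in the two different sublattices $Ra+\pi Rb$ and $\pi Ra+Rb$. Hence $\delta(\Gamma,F)=1$.

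Adjacent vertices have comparable lattices $M_x$, so $M_x\cap N_1$ is constant on each component of $\Gamma_1$. Therefore $\Gamma_1$ is disconnected. By Lemma 3.4(iii) and Theorem 7.1(a), $\mathbb H^{-1}(Y,\mathcal T)\ne0$.

On the other hand, $\mathcal T$ is the Koszul complex of two non-zero equations on the integral scheme $Z_1$. Its cohomology sheaves vanish in degrees $\le-2$, and so does its hypercohomology. Theorem 7.1(a) now gives
$$\langle Z_1,Z_2,Z_3\rangle=1-\ell(\mathbb H^{-1}(Y,\mathcal T))\le0.\qquad\square$$

We next pass to Drinfeld's space. Suppose that $R$ is complete, that $K$ is an unramified extension of a local field $K_0$, and that $V=V_0\otimes_{K_0}K$. Let $X_0\subset X$ be the vertex set of the building of $PGL(V_0)$. The balls $\Gamma^r$ of radius $r$ around a fixed vertex of $X_0$ are finite and biconvex.

Remove from the formal completion of $\mathbb P(\Gamma^r)$ the components $D_x$ with $x\notin\Gamma^{r-1}$. The increasing union of the resulting formal schemes is the semistable model $\widehat\Omega_R$ of Drinfeld's symmetric space [Mu]. The closures $Z_i$ glue to cycles on $\widehat\Omega_R$. If their intersection is quasi-compact, it is proper over $R$, and the intersection number is defined as in Section 2.

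**Corollary 7.3.** *If the intersection of the $Z_i$ on $\widehat\Omega_R$ is non-empty and quasi-compact, then their intersection number is $\delta(X_0,F)$.*

**Proof.** On each $\mathbb P(\Gamma^r)$ the scheme $\bigcap Z_i$ has at most one connected component. Indeed, every component $T'$ contributes a direct summand to the cyclic module $\mathbb H^0(\mathcal T)$. This summand is non-zero, because its image in $H^0(\mathcal O_{T'})$ contains $1$.

For large $r$, the intersection on $\widehat\Omega_R$ is a non-empty open and closed part of the intersection on $\mathbb P(\Gamma^r)$. So the two coincide. Theorem 7.1(b) gives the value $\delta(\Gamma^r,F)$, which equals $\delta(X_0,F)$ for large $r$. $\square$

Our last result is a counterpart of [We1, Theorem 5.2]. Instead of $(*)$, assume that $W_0=\bigcap_{i=1}^d W_i$ has codimension $c=\sum_{i=1}^d\operatorname{codim}W_i<n$. Put $r=n-c$. Let $F$ now be the set of vertices $\{L\}$ for which $L\to\bigoplus_{i=1}^d L/(L\cap W_i)$ is surjective, and put $I=\delta(\,\cdot\,,F)$.

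Define the vertical part $\Xi$ of the intersection by the exact triangle
$$\Xi\to\mathcal T\to\mathcal O_{Z_{W_0}}.$$
For $N_1,\dots,N_r\in\tilde\Gamma$, its multidegree is
$$\deg_{N_1,\dots,N_r}\Xi=\sum_{J\subset\{1,\dots,r\}}(-1)^{\#J}\chi\Big(\Xi\otimes\bigotimes_{j\in J}\mathcal L_{N_j}\Big).$$
If $\bigcap Z_i$ has pure codimension $c$, this is the degree of the vertical cycle $Z_1\cdots Z_d-Z_{W_0}$ with respect to the hyperplane classes of the $\mathbb P(N_j)$.

**Theorem 7.4.** *Let $\nu_0$ be an index function for lattices in $W_0$, and put $b(\{M\})=\sum_jf_{N_j}(M)-\nu_0(M\cap W_0)$. Without any assumption on the special fibre,*
$$\deg_{N_1,\dots,N_r}\Xi=\varepsilon(b+I)-\varepsilon(b).$$
*In particular, on $\mathbb P(M)$ the vertical part has degree $\delta(\{M\},F)$.*

**Proof.** Projection to $V/W_0$ does not increase the colength of an inclusion of lattices. Conversely, every lattice containing the image of $M$ lifts to a lattice containing $M$ with the same colength. So Lemma 3.2(i), applied in $V/W_0$, shows that $I(M)$ is the length of the cokernel of $M\to\bigoplus M/(M\cap W_i)$.

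With $\mathcal N=\bigoplus_{i=1}^d\mathcal N_{W_i}$ we have
$$\Xi\simeq\Big(\bigwedge\nolimits^\bullet\mathcal N_{W_0}\Big/\bigwedge\nolimits^\bullet\mathcal N\Big)[-1].$$
By Lemma 6.1 and Proposition 5.2(a), the $p$-th term becomes acyclic after tensoring with $\bigotimes_{j\in J}\mathcal L_{N_j}$, unless $p=c$ and $\#J=r$. The remaining contribution is
$$(-1)^{n-1}\chi\big(\mathcal L(\nu+b)/\mathcal L(\nu+b+I)\big).$$
Both $\nu+b$ and $\nu+b+I$ are increasing, since each is a sum of the $f_{N_j}$ and of indices of images of $M$ in quotients of $V$. Proposition 5.2(b) finishes the proof. $\square$

Linearity of the cycles enters through the resolution in Lemma 6.1. We do not know a comparable description of the derived intersection for cycles of higher degree.

## References

[BEST] A. Berget, C. Eur, H. Spink, D. Tseng, *Tautological classes of matroids*, Invent. Math. 233 (2023).

[BF] A. Berget, A. Fink, *The external activity complex of a pair of matroids*, arXiv:2412.11759.

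[BS] H. L. Bakker, E. C. Sertöz, *A generalised cross-ratio and limits of local heights*, arXiv:2607.06477.

[CHSW] D. Cartwright, M. Häbich, B. Sturmfels, A. Werner, *Mustafin varieties*, Selecta Math. 17 (2011).

[CR] A. Chatzistamatiou, K. Rülling, *Vanishing of the higher direct images of the structure sheaf*, Compos. Math. 151 (2015).

[De] M. Demazure, *Sous-groupes algébriques de rang maximum du groupe de Cremona*, Ann. Sci. École Norm. Sup. 3 (1970).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[EL] N. Early, T. Lam, *Scaffolds for higher tropical Grassmannians: foundations*, arXiv:2604.25211.

[Eu] C. Eur, *Cohomologies of tautological bundles of matroids*, arXiv:2307.04813.

[Fa] G. Faltings, *Toroidal resolutions for some matrix singularities*, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkhäuser, 2001.

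[Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[KT] S. Keel, J. Tevelev, *Geometry of Chow quotients of Grassmannians*, Duke Math. J. 134 (2006).

[LO] I. Le, E. O'Dorney, *Geometry of positive configurations in affine buildings*, Doc. Math. 22 (2017).

[Ma] Yu. I. Manin, *Three-dimensional hyperbolic geometry as $\infty$-adic Arakelov geometry*, Invent. Math. 104 (1991).

[Mu] G. A. Mustafin, *Nonarchimedean uniformization*, Math. USSR Sbornik 34 (1978).

[We1] A. Werner, *Non-Archimedean intersection indices on projective spaces and the Bruhat-Tits building for $PGL$*, arXiv:math/0004029.

[We2] A. Werner, *Arakelov intersection indices of linear cycles and the geometry of buildings and symmetric spaces*, Duke Math. J. 111 (2002).
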